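# Tree Covers within Factor 3 in All Symmetric Monotone Norms Simultaneously

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider covering a finite metric space by $k$ trees so that the vector of tree weights is small in every monotone symmetric norm at once. Kaul, Luo, Mnich and Röglin (STACS 2025) showed that a constant factor is attainable in polynomial time. Their factor is $9$ for the $\ell_p$-norms and $14$ for general monotone symmetric norms. When the trees must be rooted at given depots, they bound it by $10^6$.

We give deterministic polynomial-time algorithms with factor $3$ without depots and factor $9/2$ with depots, for all monotone symmetric norms simultaneously. The first factor equals the best one known for the $\ell_\infty$-norm alone. The second is within $1/2$ of the best one known for that norm with depots.

## 1 Introduction

A tree cover divides the nodes of a metric space among $k$ agents, and the weight of a tree estimates the work of its agent. Minimizing the total weight is a minimum spanning forest problem. Minimizing the largest weight is the Min-Max Tree Cover problem. An optimum for either objective can be far from optimal for the other, so one would like a single cover that serves both, and every objective in between.

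**Definition 1.** A tree cover with weight vector $a$ is an *all-norm $c$-approximation* if $\|a\|\le c\|b\|$ for every monotone symmetric norm and for the weight vector $b$ of every feasible cover.

For the $\ell_\infty$-norm, Even et al. [2] and Arkin et al. [3] obtained factor $4$, and Khani and Salavatipour [4] obtained factor $3$. Qiao et al. [6] recently reached factor $3$ for the variant with disjoint trees. No factor below $3/2$ is possible unless $\mathsf P=\mathsf{NP}$ [5]. With depots, Even et al. obtained factor $4$. To our knowledge, $3$ and $4$ are still the best factors for these two problems when $k$ is part of the input.

The all-norm problem is due to Kaul, Luo, Mnich and Röglin [1]. We know of no improvement on their bounds.

### 1.1 Our contributions

Our first result removes the gap between the all-norm guarantee and the min-max guarantee.

**Theorem 1.** *An all-norm $3$-approximate cover by $k$ trees can be computed in polynomial time.*

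The algorithm combines two known ideas. From [4] we take the components formed by edges of length at most $R/2$, for a scale $R$, and a matching between them. From [1] we take the insight that exactly $k$ trees must be produced, and that one can achieve this by moving through solutions in unit steps. What is new is the rule for attaching components, the prices used in the matching, an analysis that loses nothing beyond the factor $3$, and a way to change the matching in unit steps.

Our second result concerns depots.

**Theorem 2.** *An all-norm $9/2$-approximate tree cover with depots can be computed in polynomial time.*

This algorithm has three stages.

1. We assign the edges of a minimum spanning forest fractionally to the depots. This gives every node a *level*.
2. We cut the forest into pieces whose sizes adapt to the levels.
3. We give the pieces to the depots by one bipartite matching.

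Cutting and matching at a single scale is the method of Even et al. [2]. Rounding one fractional solution for all norms is familiar from load balancing [9, 10], and our levels are found in the manner of lexicographically optimal flows [11].

| | $\ell_\infty$ only | all norms, [1] | all norms, this paper |
|---|---|---|---|
| without depots | $3$ | $14$ ($9$ for $\ell_p$-norms) | $3$ |
| with depots | $4$ | $<10^6$ | $9/2$ |

We do not improve the first column.

## 2 Preliminaries

Let $(V,d)$ be an integral metric on $n$ nodes, viewed as a complete graph. We write $w(H)$ for the total length of a subgraph $H$, and $z^+=\max\{z,0\}$.

**Definition 2.** A *tree cover* is a family of trees whose node sets cover $V$. Given depots $D\subseteq V$, a *tree cover with depots* is a tree cover $(T_o)_{o\in D}$ with $o\in V(T_o)$ for every $o$.

As in the algorithms of [1, 2], trees may overlap and may pass through other depots. If a partition is wanted, with one depot per part where applicable, shortcutting doubled trees costs a further factor of at most $2$.

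Both theorems are proved through the following standard criterion.

**Lemma 1.** *Let $a,b\in\mathbb R_{\ge0}^k$ and $c>0$ satisfy*
$$\sum_i (a_i/c-t)^+\le\sum_j (b_j-t)^+\qquad\text{for all }t>0. \tag{1}$$
*Then for each $r$, the sum of the $r$ largest entries of $a$ is at most $c$ times the corresponding sum for $b$. These inequalities imply $\|a\|\le c\|b\|$ for every monotone symmetric norm.*

*Proof.* By continuity, (1) also holds at $t=0$. Let $t$ be the $r$-th largest entry of $b$. Any $r$ entries of $a/c$ sum to at most $rt+\sum_j(b_j-t)^+$, which is the sum of the $r$ largest entries of $b$. The last statement is Ky Fan's dominance theorem [12]. ∎

## 3 A Simultaneous 3-Approximation without Depots

We may assume $k<n$. Number the edges $e_1,\dots,e_N$ and replace $d(e_i)$ by $15(Zd(e_i)+2^i)$, where $Z=3n\cdot2^{N+1}$. Now distinct edge sets have distinct weights, and all lengths are multiples of $15$ exceeding $3n$.

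After division by $15Z$, the weight of a tree has grown by less than $1/(3n)$. By integrality, the inequalities of Lemma 1 on largest entries, with $c=3$, therefore carry over to the original lengths. This section does not use the triangle inequality.

### 3.1 The algorithm

A *cluster* is a node set that occurs as a component during Kruskal's algorithm. Let $w_S$ be the weight of the minimum spanning tree of a cluster $S$. The *exit* of $S$ is the shortest edge leaving it, and $e_S$ is its length, with $e_V=\infty$. The exit is longer than every edge in the tree of $S$.

There are two kinds of *events*.

- Each edge $e$ of the minimum spanning tree becomes *short* at time $2d(e)$.
- Each cluster $S\ne V$ becomes *mobile* at time $\min\{w_S+e_S,\ \max\{\frac65e_S,\frac23(w_S+e_S)\}\}$.

All times are integers. Sort the events by time, breaking ties arbitrarily. A *stage* consists of a scale $R\in\frac13\mathbb Z$ with $R\ge3n$ and a prefix of this list that contains all events earlier than $R$ and none later than $R$. In a stage, the components formed by the short edges are called *blocks*, and clusters that are not mobile are *fixed*.

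**Within a stage we normalize to $R=1$** and put $\bar e_S=\min\{e_S,1\}$. The following facts hold.

- **(S1)** Blocks are clusters. Short edges have length at most $1/2$, and edges between blocks have length at least $1/2$.
- **(S2)** A mobile cluster has $w_S+e_S\le1$, or it has both $e_S\le5/6$ and $w_S+e_S\le3/2$.
- **(S3)** A fixed cluster has $w_S+e_S\ge1$. In addition, it has $e_S\ge5/6$ or $w_S+e_S\ge3/2$.
- **(S4)** A mobile cluster contains at most two blocks. If it consists of two, then both are mobile, and we call it a *twin*.

For (S4), three distinct lengths of at least $1/2$ sum to more than $3/2$, and a cluster becomes mobile strictly later than its subclusters.

A *link* is an edge of length at most $1$ between two blocks. A *configuration* consists of a set $M$ of links forming a matching on the blocks, and a set of unmatched blocks called *anchored*. Matched and anchored blocks are *served*. The *forest* $F$ of the configuration consists of:

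- all short edges;
- the links of $M$;
- the exit of each mobile block or twin that contains no served block.

We require every anchored block to lie in a component of $F$ of weight more than $1$. Anchors are needed only in Section 3.4, and we identify a matching with its configuration without anchors.

To see that $F$ is a forest, add its exits to the blocks in order of length. When the exit of $S$ is added, the component on its $S$-side lies within $S$ and so has no served block. Hence each component of $F-M$ has at most one served block. Thus $F$ is a forest with at most one link of $M$ per component.

Each block $B$ has a *base price* $g_B$ and a *price* $m_B$:
$$\begin{aligned}
B\text{ mobile:}&\quad g_B=w_B+\tfrac12, & m_B&=\min_{\text{blocks }C\ne B}\max\{w_B+d(B,C),\,1-w_C\};\\
B\text{ fixed:}&\quad g_B=\max\{1,w_B+\tfrac12\}, & m_B&=\max\{\tfrac32,w_B+\tfrac12\}.
\end{aligned}$$
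A link of length $f$ between blocks $B$ and $C$, of which $j$ are fixed, has price
$$\pi=\max\{g_B+g_C+f-\tfrac12,\ (3+j)/2\}.$$
The price of a configuration is the sum of $\pi$ over $M$, of $g_B$ over anchored blocks, and of $m_B$ over unserved blocks. A cheapest matching is a maximum-weight matching for the *gains* $m_B+m_C-\pi$, so it can be found in polynomial time [13].

Finally, we count the trees needed for $F$. Replace each node by a fixed path of $n-1$ *ports*, one for each other node, joined by edges of length zero. Let each edge of $F$ join its two ports. The resulting forest has maximum degree at most $3$. Let $\nu(F)$ be the least number of components of weight at most $3$ into which it can be cut by deleting edges.

The algorithm is as follows.

1. By binary search, find two consecutive stages whose cheapest matchings have $\nu>k$ and $\nu\le k$, respectively.
2. Transform the first configuration into the second as in Section 3.4, stopping when $\nu=k$.
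3. Cut the forest into $k$ trees by the next lemma.

**Lemma 2.** *A component $K$ of $F$ of weight $W$ can be covered in polynomial time by $\nu(K)$ trees with the following properties.*

1. *The trees own disjoint sets of edges of $K$. A tree that owns total length $x$, called its* load*, has weight at most $\min\{x,3\}$.*
2. *If $W\le3$, there is one tree, of load $W$.*
3. *If $W>3$, all loads but at most one are at least $3/2$. An exceptional load $x$ has a* partner *load $x'$ with $x+x'\ge3$ and $x'\le2x$.*

*Proof.* Let $W>3$. We use the greedy method of Kundu and Misra [7]. Root the tree of ports at a leaf and process it bottom-up. A *branch* at a node is the edge to a child together with what remains below that child. While the branches at the current node weigh more than $3$ in total, delete the top edge of the heaviest one.

By induction, this minimizes in each subtree first the number of deletions and then the remaining weight. Indeed, a solution using an additional deletion below a child does no better than the greedy one with the edge to that child deleted. So we obtain $\nu(K)$ parts.

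Let each detached part own its whole branch. This branch weighs more than $3/2$, since a node has at most two children. Let $r$ be the weight of the root part. Choose a node of the root part at which a deletion occurred, and let $z$ be the weight of the last branch deleted there. Then $U=r+z>3$.

Suppose $U>9/2$. If $r\ge 3/2$, we are done. Otherwise transfer ownership of the deleted edge to the root part. Its load becomes at least $U-3>3/2$. The other load is at least $U-r-1>2$, since all edges of $F$ have length at most $1$.

Suppose $U\le9/2$. Reunite the root part and the branch. In their union, take a minimal rooted subtree or branch of weight at least $U/3$. It weighs at most $2U/3$, because nodes have at most two children and edges are shorter than $U/3$. The remaining edges also form a tree. Both trees have weight in $[U/3,2U/3]$, as required. ∎

### 3.2 Bounds on the prices

**Lemma 3.**

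1. *Every block has $w_B+\frac12\le g_B\le m_B\le g_B+\frac12$. A mobile block has $w_B+e_B\le m_B\le\max\{w_B+e_B,1\}\le\frac32$.*
2. *A link between $B$ and $C$ has $\pi\ge g_B+m_C-\frac16$, and its gain is at most $\frac12$.*
3. *If two blocks $B,B'$ form a cluster $S$ and $m_B+m_{B'}<\frac32$, then $S$ is mobile and $m_B+m_{B'}\ge w_S+e_S$.*

*Proof.* Part 1 follows from the definitions, (S1) and (S2).

For part 2, let $f$ be the length of the link. If $C$ is mobile, then $m_C\le\max\{w_C+f,1-w_B\}$. If $C$ is fixed and $w_C+e_C\ge3/2$, then $m_C\le w_C+f$. In both cases $\pi\ge g_B+m_C$, which gives both claims.

In the remaining case, (S3) gives $f\ge5/6$, and we have $m_C=3/2$ and $g_C\ge1$. Hence $\pi\ge g_B+m_C-1/6$. By symmetry, the bound on the gain is open only if $B$ is also of this kind. Then $m_B+m_C=3$ and $\pi\ge5/2$.

In part 3 both blocks are mobile, and $m_B<3/2-m_{B'}\le1-w_{B'}$. So the minimum defining $m_B$ is attained outside $S$, and $m_B\ge w_B+e_S$. The same holds for $B'$. Thus
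$$w_S+e_S\le w_B+w_{B'}+2e_S\le m_B+m_{B'}<3/2.$$
In particular $e_S<3/4$, and $S$ is mobile by (S3). ∎

The *cells* of a configuration are the twins with no served block, together with all remaining blocks. A cell is *hanging* if it is mobile and has no served block. By (S4), each cell is connected in $F$. Every edge of $F$ between cells belongs to $M$ or is the exit of a hanging cell. By Lemma 3 and (S2), a hanging cell $U$ has price at least $w_U+e_U$.

**Lemma 4.** *A component of $F$ of weight $W$ has price at least $\max\{3/2,\,W+1/2\}$.*

*Proof.* Charge each exit between cells to one hanging cell that it leaves. If the component has a link of $M$, its price covers the link, its two blocks, and a further $1/2$. Otherwise one cell is uncharged, and its price exceeds its weight by at least $1/2$. This gives $W+1/2$.

The bound $3/2$ is immediate if the component has a link of $M$, a fixed unserved block, an anchored block, or at least three blocks. Otherwise it consists of two mobile unserved blocks with the same exit. They form a cluster, which is fixed because no edge of $F$ leaves it. Now apply Lemma 3(3). ∎

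Next we compare prices with an arbitrary tree cover. Fix a partition of $V$ into clusters. Deleting the edges between parts breaks each tree of the cover into *fragments*. A tree is *crossing* if it has at least two fragments.

If $q$ fragments lie in a part $U$, then at most $q-1$ edges of the tree of $U$ suffice to connect them. Let $h\ge0$ be nondecreasing, and let $p$ bound the edge lengths in the tree of $U$. Since a minimum spanning tree stays minimum when $h$ is applied to the lengths,
$$\sum_{\text{fragments }X\text{ in }U}\big(\min\{h(X),h(U)\}+h(p)\big)\ \ge\ h(U)+h(p). \tag{2}$$
Here $h(X)$ and $h(U)$ denote sums of $h$ over the edge lengths of the respective trees.

Put $\psi(b)=3/2$ for $b<1$ and $\psi(b)=3b$ for $b\ge1$. Let $\Phi$ be the minimum of $\sum_j\psi(b_j)$ over the weight vectors of all tree covers, of any size. The *excess* of a configuration is its price minus $\Phi$.

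**Lemma 5.** *In every stage, some matching of links shorter than $1$ has excess at most $0$.*

*Proof.* Take a cover attaining $\Phi$, and its fragments with respect to the blocks. Call a tree *light* if its weight is below $1$, and *heavy* otherwise. A light crossing tree has exactly two fragments, joined by a link. Let $M$ be a maximal matching of these links, and select one such tree for each link of $M$.

Each tree distributes at most $\psi(b)$ among its fragments. Below, $u$ and $u'$ are fragment weights and $f$ is the length of the link.

- A light noncrossing tree gives $3/2$ to its fragment.
- A selected tree gives $u+\frac12$ and $u'+\frac12$ to its fragments. The rest, at least $f-\frac12$, goes to its link.
- Any other light crossing tree has a fragment in a matched block $C$. That fragment gets $\min\{u,w_C\}+\frac12$. The other gets the rest, which is at least $\max\{u'+f,\,1-w_C\}$.
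- A heavy tree gives $u+\bar e_B+\frac12$ to each fragment, where $B$ is its block.

To check the last rule, root the $q$ fragments at one incident to the shortest edge between fragments, if there is such an edge. For every other fragment, $\bar e_B$ is at most the length of its parent edge. If $q\le2$, the total is at most $b+2\le3b$. If $q\ge3$, it is at most $b+b/2+q/2\le3b$, since $q\le2b+1$.

Every fragment in $B$ gets at least $\min\{u,w_B\}+\frac12$. By (2), $B$ gets at least $w_B+\frac12$, plus whatever its fragments get beyond that minimum.

We claim that an unmatched block $B$ gets at least $m_B$. This is clear if it contains a whole light tree. If it meets a heavy tree, it gets at least $w_B+\bar e_B+\frac12\ge m_B$, by Lemma 3(1) and (S3). Otherwise all its fragments fall under the third rule. Then $B$ gets at least $\max\{w_B+d(B,C),1-w_C\}$ for some $C$, which suffices if $B$ is mobile.

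A fixed block that meets a light crossing tree has at least two fragments, since otherwise that tree would weigh at least $w_B+e_B\ge1$. So a fixed $B$ gets at least $\max\{w_B+e_B,2e_B\}\ge3/2$ by (S3). This proves the claim.

The same observation shows that a matched block gets at least $g_B$. A link and its two blocks therefore get at least $g_B+g_C+f-\frac12$. They also get $3/2$ from the selected tree and at least $1/2$ more for each fixed block. So they get at least $\pi$. ∎

### 3.3 Configurations with $k$ trees

Fix a configuration with $\nu(F)=k$ and excess at most $5/6$. Let $a_1,\dots,a_k$ be the weights of the trees from Lemma 2. Let $b_1,\dots,b_k$ be those of any other cover, whose trees we call *comparison trees*. We prove (1) with $c=3$. It is trivial for $t\ge1$, and we divide the remaining values into three ranges.

**Lemma 6.** *Inequality (1) holds for $3/4\le t\le1$.*

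*Proof.* Let $I=\{i:a_i>3t\}$ and $J=\{j:b_j\ge1\}$. If $|I|\le|J|$, the claim follows from $a_i\le3$. So assume $|I|\ge|J|+1$.

For each component $K$, consider its price minus $\frac32\nu(K)$. By Lemmas 2 and 4 this is nonnegative. If $K$ has trees in $I$, it is at least $\frac18$ plus the sum of $a_i-\frac32$ over these trees. Indeed, Lemma 4 provides $1/2$ beyond the loads. If the partner of an exceptional load is in $I$, that load exceeds $9/8$ and uses less than $3/8$ of this amount. If the partner is not in $I$, then $x+x'\ge3$ suffices. Therefore
$$\sum_{i\in I}(a_i-\tfrac32)\le\Phi+\tfrac56-\tfrac32k-\tfrac18\le\sum_{j\in J}(3b_j-\tfrac32)+\tfrac34 .$$
Subtract $|I|(3t-\frac32)\ge|J|(3t-\frac32)+\frac34$ to get $\sum_I(a_i-3t)\le3\sum_J(b_j-t)$. ∎

For the other two ranges we choose a number $\mu$ and put $L(b)=\mu+(b-t)^+$. Both covers have $k$ trees, so (1) is equivalent to $\sum_iL(a_i/3)\le\sum_jL(b_j)$.

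We now take fragments with respect to the *cells*. Each comparison tree will distribute at most $L(b)$ among its fragments, and a noncrossing tree gives all of $L(b)$ to its only fragment. We show that each component of $F$ receives at least the sum of $L(a_i/3)$ over its trees.

Note that a component consisting of a single cell is a fixed block. This is because the exit of a hanging cell lies in $F$, and a mobile block weighs at most $1$ and so cannot be anchored on its own.

**Lemma 7.** *Inequality (1) holds for $0<t\le1/3$.*

*Proof.* Put
$$\kappa=\min\{\tfrac23,1-2t\},\qquad\mu=\kappa+t,\qquad h(x)=\tfrac x3+\kappa\min\{x,\tfrac12\}.$$
Then $L(b)=\kappa+\max\{b,t\}$ and $h(x)\le(\frac13+\kappa)x\le x$. A crossing tree gives $u+h(\bar e_U)$ to a fragment of weight $u$ in a cell $U$. If $u+e_U\ge1$ and this amount is below $\mu$, we *raise* it to $\mu$.

*A crossing tree pays at most $\kappa+b$.* Choose two adjacent fragments, of weights $u,u'$ and joined by an edge of length $f$. Orient the remaining fragments away from them. Each remaining fragment gets at most its weight plus the length of its parent edge. The chosen two get at most $\kappa+u+u'+f$:

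- If neither is raised, use $2h(f)\le f+\kappa$.
- If only the first is raised, use $t+h(1)\le1\le u+f$.
- If both are raised, use $2\mu\le\kappa+1$.

*Amounts received.* Put $p_U=e_U$ for hanging cells and $p_U=1/2$ for the others. We claim that each fragment $X$ in $U$ gets at least $\min\{h(X),h(U)\}+h(p_U)$. This is clear for crossing trees. For noncrossing trees it suffices to show
$$(\tfrac13+\kappa)\min\{t,w_U\}+\tfrac{p_U}3+\tfrac\kappa2\le\kappa+t .$$
If $\kappa=2/3$, this follows from $p_U\le1$. If $\kappa=1-2t$, the first two terms must sum to at most $1/2$. For $p_U\le5/6$, their sum is at most $(\frac43-2t)t+\frac5{18}\le\frac29+\frac5{18}=\frac12$. Otherwise $w_U+p_U\le1$ by (S2), and their sum is at most $\frac13+\kappa t\le\frac13+\frac18$.

For an edge set $E$, let $s(E)=\sum_{e\in E}\min\{d(e),\frac12\}$. In a component $K$ with $j$ cells, the $j-1$ edges between cells have total length at most $\sum_Up_U$. By (2), if $K$ has weight $W$, it receives at least
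$$W/3+\kappa\big(s(K)+\tfrac12\big). \tag{3}$$

*These amounts suffice.* Edges of $F$ have length at most $1$. So an edge set of weight at least $3/2$ has $s\ge1$, and one of weight at least $1/2$ has $s\ge1/2$. If $W>3$, then (3) provides $\kappa+x/3$ for every load $x$, including an exceptional one. Since $x\ge1\ge3t$, this equals $L(x/3)$.

If $W\le3$, we need the two bounds $\mu$ and $\kappa+W/3$. The second follows from (3) when $W\ge1/2$. If $K$ contains at least two fragments, it receives at least $2h(\frac12)=\kappa+\frac13$. This gives the first bound, and also the second when $W<1/2$.

Otherwise $K$ is a fixed block $B$ with a single fragment, of weight $u\ge W$. A noncrossing tree gives it $L(u)\ge L(W/3)$. A crossing tree gives it at least $\mu$, since $u+\bar e_B\ge1$. It also gives at least $u+h(\bar e_B)\ge\frac u3+\frac13+\frac\kappa2\ge\frac W3+\kappa$. ∎

**Lemma 8.** *Inequality (1) holds for $1/3\le t\le3/4$.*

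*Proof.* Put $\mu=1-t$, $\sigma=\min\{\frac32,t+\frac56\}$ and $\rho=\mu/\sigma\le1$. Let $\varepsilon=1/12$ if $t\le2/3$, and $\varepsilon=0$ otherwise. A crossing tree gives $v(x)$ to a fragment of weight $u$ in a cell $U$, where $x=u+\bar e_U\ge\frac12$ and
$$v(x)=L(x)/2\ \text{ for }x\le1,\qquad v(x)=x-t\ \text{ for }x\ge1 .$$
The function $v$ is continuous, has slopes in $[0,1]$, and satisfies $v(1)=\mu$.

*A crossing tree pays at most $L(b)$.* With two fragments we have $x_1,x_2\le b$ and $x_1+x_2\le b+1$. If both $x_i\le1$, each fragment gets at most $L(b)/2$. If exactly one $x_i$ exceeds $1$, they get at most $\mu+b-t$ together. If both do, they get at most $b+1-2t=L(b)$.

Attaching a further leaf fragment to a tree of weight at least $1/2$ increases $L$ by at least $L(\frac12+x)-L(\frac12)=x-(t-\frac12)^+$. This is at least $v(x)$ at $x=1/2$, and hence for all $x\ge1/2$. Induction finishes the argument.

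*Amounts received.* Put $p_U=e_U$ for hanging cells and $p_U=\frac12+\varepsilon$ for the others. Each fragment in $U$ gets at least $\rho(\min\{u,w_U\}+p_U)$. For noncrossing trees this follows from $\min\{t,w_U\}+p_U\le\sigma$, which holds by (S2). For crossing trees it follows from $v(x)\ge\rho(x+\varepsilon)$. The latter needs checking only at $x=1/2$, $x=\max\{t,1/2\}$ and $x=1$, where $\sigma\ge7/6$ and $\sigma\ge2(t+\varepsilon)$ suffice.

In a component, $\sum_Up_U$ exceeds the total length of the edges between cells by at least $2\varepsilon$ if there is a link of $M$, and by at least $1/2$ otherwise. By (2), a component of weight $W$ receives at least $\rho(W+2\varepsilon)$.

*These amounts suffice.* First let $W\le3/2$. Every fragment gets at least $L(\frac12)/2$, so two fragments are enough. A single fragment has weight $u\ge W$ and lies in a fixed block. It gets either $L(u)$, or $x-t$ with $x\ge\max\{1,W+\frac12\}$. Both are at least $L(W/3)$; for the second, note that $W/3>t$ implies $W>1$.

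Now let $W>3/2$. We claim that a load $x\ge3/2$ satisfies $\rho x\ge L(\min\{x,3\}/3)$. By convexity it suffices to check $x=3$ and $x=3/2$. Both follow from $\sigma\le3/2$, except for $x=3/2$ with $t<1/2$. There the claim is equivalent to
$$(1-t)(\tfrac23-t)-(\tfrac12-t)(t+\tfrac56)=2t^2-\tfrac43t+\tfrac14\ge0 .$$

An exceptional load and its partner need $\rho(x+x'+2\varepsilon)\ge L(x/3)+L(x'/3)$. The point $(x,x')$ lies in the triangle with corners $(\frac32,\frac32)$, $(\frac32,3)$ and $(1,2)$. By convexity and the previous claim, only $(1,2)$ remains. For $t>2/3$ both sides equal $2\mu$. For $t\le2/3$ the inequality is equivalent to
$$(1-t)(\tfrac32-2t)-(\tfrac23-t)(t+\tfrac56)=3t^2-\tfrac{10}3t+\tfrac{17}{18}\ge0 .$$
Both quadratics have discriminant $-2/9$, so they are positive. ∎

Together with Lemma 1, these three lemmas give the following.

**Theorem 3.** *A configuration with $\nu(F)=k$ and excess at most $5/6$ yields an all-norm $3$-approximation.*

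### 3.4 Reaching exactly $k$ trees

Call a sequence of configurations *gradual* if $\nu$ drops by at most one in each step. Increases are unrestricted. Deleting edges from a forest never decreases $\nu$, and adding one edge decreases it by at most one. So any step in which $F$ gains at most one edge is gradual.

If one served block becomes unserved, $F$ gains at most one edge. The only candidates are its own exit and the exit of a twin containing it. If the twin's exit enters, then the other block of the twin was unserved, and their common exit was already present.

We use three *moves* on matchings: insert a link, delete a link, or *pivot*. A pivot replaces a link $BC$ by a link $AB$, where $A$ was unmatched.

**Lemma 9.** *A move from $N$ to $N'$ can be made gradual using at most one intermediate configuration. Its price exceeds the larger of the prices of $N$ and $N'$ by at most $1/6$.*

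*Proof.* An insertion adds at most one edge. Consider a deletion or a pivot that removes $BC$, and let $F,F'$ be the forests of $N,N'$. Obtain $G$ from $F$ by removing $BC$ and, for a pivot, the exits that disappear when $A$ is served. Then $F'$ is $G$ plus at most two edges.

Suppose the components of $B$ and $C$ in $G$ both weigh at most $1$. Together with $BC$ they form a component of weight at most $3$. Hence $\nu(G)=\nu(G+BC)+1\ge\nu(F)+1$, and so $\nu(F')\ge\nu(F)-1$.

Otherwise one of the two components weighs more than $1$. If it is that of $B$, pass through $N-BC$ with $B$ anchored. By Lemma 3(2), this costs at most $1/6$ more than $N$. If it is that of $C$, pass through $N'$ with $C$ anchored, which costs no more than $N'$. In both cases the intermediate forest contains $G$, so the anchor is allowed, and each step adds at most one edge. ∎

**Lemma 10.** *Fix a stage, a matching $M$ of excess at most $1/6$, and a cheapest matching $M^*$. A gradual sequence from $M$ to $M^*$, with excess at most $5/6$ throughout, can be found in polynomial time.*

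*Proof.* Switch the components of $M\triangle M^*$ one at a time. By optimality of $M^*$, switching a whole component does not raise the price. By Lemma 9, it suffices to switch one component by moves that keep the price within $1/2$ of its starting value. Write $\gamma$ for the gain, and $M$ for the matching before this switch.

For a path, start at one end. Delete the first link if it belongs to $M$, pivot along the path, and insert the last link if it belongs to $M^*$. For each intermediate matching $N$, the multiset $M+M^*-N$ becomes a matching after at most one link is discarded. Thus $\gamma(M)+\gamma(M^*)-\gamma(N)\le\gamma(M^*)+\frac12$ by Lemma 3(2).

For a cycle, list the links as $f_1,f_1^*,\dots,f_j,f_j^*$, with $f_i\in M$ and cyclic indices. The numbers $\gamma(f_i^*)-\gamma(f_{i+1})$ have a nonnegative sum. Rotate the indices to start just after a minimum partial sum, so that all partial sums are nonnegative. Delete $f_1$, pivot around the cycle, and insert $f_j^*$. Before that insertion, the loss in gain is at most $\gamma(f_1)\le\frac12$. ∎

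The stages are linearly ordered. Consecutive stages differ by one event, or by an increase of $R$ by $1/3$.

**Lemma 11.** *From a cheapest matching in one stage, we can gradually reach a matching of excess at most $1/6$ in the next stage. The excess stays at most $5/6$ on the way.*

*Proof.* By Lemma 5, the initial matching $M$ has excess at most $0$.

*A cluster becomes mobile.* Keep $M$. No price increases, and $F$ gains at most one edge.

*The scale grows from $R$ to $R'=R+1/3$.* Here we use unnormalized lengths. Keep $M$, so that $F$ is unchanged. The weight limit in the definition of $\nu$ grows from the integer $3R$ to $3R+1$. In any partition at most one part weighs exactly $3R+1$, and it can be split in two. So $\nu$ drops by at most one.

The price of a given matching does not decrease, and it grows by at most $n/2$. The matching of Lemma 5 for $R'$ uses links of length at most $R$, so it was already available. Hence $M$ now has excess at most $n/2\le R'/6$.

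*An edge becomes short.* It has length $1/2$ and merges blocks $B,B'$ into a block $S$. If both are matched, first delete the link at $B'$. By Lemmas 3(2) and 9, the excess stays at most $2/3$. Then pass to the next stage, letting $S$ inherit the remaining link, if any. By (S4), $F$ gains at most the new short edge.

The prices of other blocks and links do not increase, and $g_S=w_B+w_{B'}+1\le g_B+g_{B'}$. We compare the final price with that of $M$.

- If neither block was matched, then $m_S\le m_B+m_{B'}$. This follows from $m_S\le\max\{\frac32,g_S\}$ when $m_B+m_{B'}\ge\frac32$, and from Lemma 3(1) and (3) otherwise.
- If they were matched to each other, then $m_S\le\max\{\frac32,g_S\}\le\pi$.
- Otherwise $S$ inherits a link, say from $B$, whose price grows by at most $g_{B'}$. If $B'$ was unmatched, the total does not grow. If $B'$ was matched to $C'$ at price $\pi'$, the total grows by at most $g_{B'}+m_{C'}-\pi'\le\frac16$. ∎

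*Proof of Theorem 1.* Associate with each stage a deterministically computed cheapest matching. At $R=3n$ we have $\nu=n>k$. When $R$ is twice the weight of the minimum spanning tree and all events have occurred, $\nu=1$.

Binary search, which needs no monotonicity here, finds consecutive stages with $\nu>k$ and $\nu\le k$ in polynomial time. Lemmas 11 and 10 connect their matchings by a gradual sequence of polynomial length and excess at most $5/6$. Some member of this sequence has $\nu=k$, and Theorem 3 applies. ∎

## 4 A Simultaneous 9/2-Approximation with Depots

We return to the original metric and call the nodes of $V\setminus D$ *clients*. Compute a minimum spanning tree with $D$ contracted, and view it as a forest rooted at the depots. Let $p_v$ be the length of the parent edge of client $v$, and write $p(Q)=\sum_{v\in Q}p_v$. This is Bird's cost allocation [8], and we use its core property.

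**Lemma 12** (Bird [8])**.** *If a tree $T$ contains a depot, then $p(V(T)\setminus D)\le w(T)$. In particular, $p_v\le d(v,D)$.*

*Proof.* Replace the parent edges of the clients of $T$ by the edges of $T$. Every client is still connected to a depot, so the weight cannot have decreased. ∎

### 4.1 Levels

A depot working at level $\lambda$ can take a total length of $\lambda$ from clients within distance $\lambda$. We construct levels such that every depot strictly within the range of a client is filled by clients of at least its level.

**Lemma 13.** *In polynomial time we can find levels $\lambda_v>0$ for the clients and numbers $x_{vo}\ge0$ such that:*

- **(L1)** *$\sum_ox_{vo}=p_v/\lambda_v$ and $\sum_vx_{vo}\le1$, and $x_{vo}>0$ implies $d(v,o)\le\lambda_v$.*
- **(L2)** *If $d(v,o)<\lambda_v$, then $\sum_{u:\lambda_u\ge\lambda_v}x_{uo}=1$.*

*Proof.* We fix levels in rounds, starting with capacity $1$ at each depot. In a round, let $\tau$ be the least number such that all remaining clients $v$ can send $p_v/\tau$ to depots within distance $\tau$, respecting the remaining capacities. Among these flows, choose one that minimizes the total on pairs at distance exactly $\tau$.

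Call a remaining client *free* if an alternating path leads from it to a depot with unused capacity. Such a path goes from clients to depots along pairs at distance less than $\tau$, and back along pairs carrying flow of this round.

A free client sends nothing over distance exactly $\tau$, since we could reroute some of that flow. If all remaining clients were free, each could send slightly more using only distances below $\tau$, contradicting the minimality of $\tau$. So the set $S$ of clients that are not free is nonempty.

Give the clients of $S$ level $\tau$, fix their flow, and subtract it from the capacities. A depot at distance less than $\tau$ from $S$ is full, and all its flow of this round comes from $S$. The other clients remain feasible at $\tau$, so later rounds have no larger levels. This proves (L1) and (L2).

We find $\tau$ by solving one linear program in $1/\tau$ for each distance threshold, and the flow by a minimum-cost flow computation. By the max-flow min-cut theorem, $\tau$ is either a distance or a ratio of some $p(Q)$ to a sum of capacities. By flow integrality, each round therefore multiplies the common denominator by a distance or by some $p(Q)$. There are at most $n$ rounds, so all numbers have polynomial size. ∎

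For a set $Q$ of clients and $t>0$, define
$$\chi_t(Q)=\sum_{v\in Q}p_v\big((1-t/\lambda_v)^+\big)^2 .$$
The same levels give a lower bound for every $t$.

**Lemma 14.** *Every tree cover with depots, with weights $b_o$, satisfies $\chi_t(V\setminus D)\le\sum_o(b_o-t)^+$.*

*Proof.* Put $y_v=(1-t/\lambda_v)^+$ and $z_o=\sum_vx_{vo}y_v$. We claim that the clients of each tree $T_o$ satisfy
$$\sum_{u\in V(T_o)\setminus D}p_uy_u\le(b_o-t)^++tz_o .$$
Let $v$ be a client of $T_o$ of largest level; if there is none, the claim is trivial. By Lemma 12, the left side is at most $b_oy_v$. If $\lambda_v\le b_o$, this is at most $(b_o-t)^+$. Otherwise $d(v,o)\le b_o<\lambda_v$, so $z_o\ge y_v$ by (L2). Then $b_oy_v\le(b_o-t)^++ty_v$ gives the claim.

Sum over all depots. Every client is covered, and $\sum_oz_o=\sum_vp_vy_v/\lambda_v$ by (L1). Hence $\sum_vp_vy_v(1-t/\lambda_v)\le\sum_o(b_o-t)^+$, which is the statement. ∎

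### 4.2 Cutting and assigning the forest

Put $\varphi(Q)=\sum_{v\in Q}p_v/\lambda_v$. Write $Q_{\le s}$ and $Q_{<s}$ for the clients of $Q$ with level at most $s$ and below $s$. Call $Q$ *ripe* if
$$\varphi\big(Q_{\le 3p(Q)/2}\big)>1 .$$
Thus a ripe set occupies more than one depot's capacity, counting only clients whose level is comparable to its weight. A single client is unripe, since $p_v\le d(v,D)\le\lambda_v$. The *radius* $r(P)$ of a ripe set $P$ is the least $s$ with $\varphi(P_{\le s})\ge1$. It satisfies
$$r(P)\le\tfrac32p(P),\qquad\varphi(P_{<r(P)})<1. \tag{4}$$

The algorithm now proceeds as follows.

1. Process the forest bottom-up. At node $u$, start with $Q_u=\emptyset$ and consider the children $v$ in turn. If $Q_v\cup\{v\}$ is ripe, output it as a *piece*. Otherwise add it to $Q_u$. If this makes $Q_u$ ripe, output $Q_u$ as a piece and reset it to $\emptyset$.
2. Match each piece $P$ to a distinct depot at distance at most $r(P)$ from $P$.
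3. For each depot $o$, take the parent edges of its final set $Q_o$. If $o$ is matched to a piece $P$, add the parent edges of $P$ and a shortest edge from $o$ to $P$. Output a spanning tree of the result.

By induction, $Q_u$ is unripe after each child is handled, and its parent edges form a tree containing $u$. The parent edges of each piece form a tree, and each piece is the disjoint union of two unripe sets. The pieces and the final sets $Q_o$ for $o\in D$ partition the clients.

The matching in Step 2 exists by Hall's theorem. By (L1), each piece $P$ sends at least one unit of $x$ to depots within distance $r(P)$, and each depot receives at most one unit.

The remaining ingredient is an estimate for one depot, proved in Appendix A.

**Lemma 15.** *For every $t>0$, every unripe set $Q$ and every piece $P$,*
$$p(Q)\le1.1\,t+\tfrac92\chi_t(Q),\qquad p(P)+r(P)\le3.4\,t+\tfrac92\chi_t(P).$$

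*Proof of Theorem 2.* Let $a_o$ be the weight of the output tree at $o$, and let $P_o$ be its piece, or the empty set if it has none. Lemma 15 gives $a_o\le\frac92\big(t+\chi_t(Q_o\cup P_o)\big)$. The sets $Q_o\cup P_o$ are disjoint. By Lemma 14, for every cover with depots and every $t>0$,
$$\sum_o\big(\tfrac29a_o-t\big)^+\le\chi_t(V\setminus D)\le\sum_o(b_o-t)^+ .$$
Lemma 1 completes the proof. ∎

## Appendix A: The Estimate for One Depot

We prove Lemma 15. Scale all lengths and levels so that $t=1$; this leaves $\varphi$ unchanged. Put
$$q(\lambda)=1-\tfrac92\big((1-1/\lambda)^+\big)^2,\qquad H(\lambda)=\lambda q(\lambda),\qquad G(Q)=\sum_{v\in Q}p_vq(\lambda_v).$$
We must show $G(Q)\le1.1$ and $G(P)+r(P)\le3.4$.

For $0\le c<9/2$, the inequality of arithmetic and geometric means gives
$$A(c):=\max_{\lambda>0}\lambda\big(c-1+q(\lambda)\big)=9-3\sqrt{9-2c}.$$
The function $A$ is convex, with $A(0)=0$, $1.062<A(1)<1.063$ and $A(2)<2.292$. The function $H$ attains its maximum $A(1)$ at $\lambda_*=3/\sqrt7>A(1)$ and decreases afterwards.

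The function $q$ is nonincreasing, vanishes at $\lambda_0=3/(3-\sqrt2)$, and satisfies $|q'|\le4/3$. Hence $q(3w/2)^+\le2(\frac23\lambda_0-w)^+$. Since $\frac23\lambda_0<1.262<A(1)+0.2$, we get
$$q(3w/2)^+\,\big(w-A(1)\big)^+\le2\cdot0.1^2=0.02\qquad\text{for all }w>0. \tag{5}$$

**Unripe sets.** Let $Q$ be unripe and nonempty, and let $w=p(Q)$. For every $\beta$,
$$G(Q)=\beta w+\sum_{v\in Q}\frac{p_v}{\lambda_v}\cdot\lambda_v\big(q(\lambda_v)-\beta\big). \tag{6}$$
Take $z=3w/2$ and $\beta=q(z)^+$. Terms with $\lambda_v\ge z$ are nonpositive, and $\varphi(Q_{<z})\le1$. Moreover, $\lambda(q(\lambda)-\beta)\le A(1-\beta)\le(1-\beta)A(1)$ for all $\lambda$. With (5) this gives
$$G(Q)\le A(1)+\beta\big(w-A(1)\big)\le A(1)+0.02<1.1. \tag{7}$$

We also need a refinement. Let $s\in[\lambda_*,\lambda_0]$ and suppose $\theta=\varphi(Q_{<s})\le1$. Take $z=\max\{s,3w/2\}$ and $\beta=q(z)^+$, so that again $\varphi(Q_{<z})\le1$. For $\lambda\ge s$ we have $\lambda(q(\lambda)-\beta)\le H(s)-\beta s$. This bound is nonnegative and at most $H(s)-\beta A(1)$. Since $\beta\le q(3w/2)^+$, (6) and (5) yield
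$$G(Q)\le\theta A(1)+(1-\theta)H(s)+0.02. \tag{8}$$
Both (7) and (8) also hold for the empty set.

**Pieces with $r(P)\le\lambda_0$.** Write $P$ as the disjoint union of two unripe sets, and put $s=\max\{r(P),\lambda_*\}$. If $s=\lambda_*$, apply (7) to both sets. Otherwise apply (8); by (4), their values of $\theta$ sum to less than $1$. In both cases $G(P)\le A(1)+H(s)+0.04$. Since $H(s)+s\le A(2)$,
$$G(P)+r(P)\le A(1)+A(2)+0.04<3.4 .$$

**Pieces with $r(P)>\lambda_0$.** Put $s=r(P)$ and $y=1/s\in(0,1)$. Apply the identity (6) to $P$ with $\beta=q(s)<0$. Using both parts of (4), we obtain
$$G(P)+s\le s+\tfrac23s\,q(s)+A\big(1-q(s)\big)=15-\Big(3y+\frac4{3y}+9\sqrt{y(2-y)}\Big).$$
The concave function $\sqrt{y(2-y)}$ lies above its chords between $0,\frac15,\frac25,1$. It is therefore at least $\min\{3y,\ \frac25+y,\ \frac{2+y}3\}$. So the expression in parentheses is at least the smallest of
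$$30y+\frac4{3y}\ge2\sqrt{40},\qquad3.6+12y+\frac4{3y}\ge11.6,\qquad6+6y+\frac4{3y}\ge6+2\sqrt8 .$$
All three bounds are at least $11.6$. Hence $G(P)+r(P)\le3.4$. ∎
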